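\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}

\newcommand\eps{\varepsilon}
\newcommand\pot{\varphi}
\newcommand\sbar{\overline{S}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\bff{\mathbf{f}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{On the lifetime of chaos in networks of logistic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A small perturbation can destroy the long-term statistics of a chaotic system, but the damage may take a long time to show. For one quadratic map of Misiurewicz type and a perturbation of size $\eps$, Dobbs and Korepanov proved that this time is of order $\eps^{-1}$. We determine the corresponding timescale for interacting maps.

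We couple $N$ copies of the logistic map $4s(1-s)$, with strength $\eps$, along any strongly connected graph. With no exclusion of parameters, Birkhoff averages and the sum of the Lyapunov exponents stay close to their uncoupled values up to time $\eps^{-N+o(1)}$. The exponent $N$ is sharp. This gives, in the limit of weak coupling, a proof that logistic networks have supertransients: chaotic transients whose length is exponential in the number of sites.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how long a weakly coupled network of chaotic logistic maps retains the statistics of the uncoupled system. Precise results are in \S\ref{sec:statements}.

A physical measure describes what typical orbits do in infinite time. An experiment or a simulation sees only an average over a finite time. When a system has critical points, the two descriptions may disagree for very long, and one would like to know for how long.

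\subsection{Statistical stability in finite time.}
In the quadratic family, the physical measure depends discontinuously on the parameter at many chaotic maps \cite{Th,DT}. Positive results on stability, and on averaging \cite{KKM}, therefore exclude parameters. Dobbs and Korepanov \cite{DK} proposed to keep all parameters and to restrict the time instead. They showed that a perturbation of size $\eps$ of a Misiurewicz map is invisible to Birkhoff averages of length $o(\eps^{-1})$, and that in transversal families it can be visible at length $\eps^{-1}$. The cause is a periodic attractor which captures an interval of length about $\eps$ around the critical point. Their proof rests on first return maps to intervals and is one-dimensional.

\subsection{Coupled maps.}
A standard model of chaos in many dimensions is the coupled logistic lattice
\begin{equation}\label{eq:kaneko}
 x_i(t+1)=(1-\eps)f(x_i(t))+\eps\sum_j w_{ij}f(x_j(t)),\qquad 1\le i\le N,
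\end{equation}
where $f$ is a logistic map and $(w_{ij})$ is a stochastic matrix; see \cite{Ka}. If $f$ is replaced by an expanding map, weak coupling is well understood \cite{BS,KL}. That theory does not apply to maps with critical points. The results with critical points which are closest to ours concern skew products, where one variable drives the other and receives nothing back \cite{Vi,BST,Sch,GS}. For \eqref{eq:kaneko} with $f(s)=4s(1-s)$, invariant densities have been computed by formal perturbation theory \cite{GB}, stable periodic states have been found in related Chebyshev lattices \cite{De}, and ergodicity is listed as an open problem in \cite{YB}. We know of no earlier theorem which controls the statistics of such a system at all small couplings for a time polynomial in $\eps^{-1}$.

\subsection{Supertransients.}
Simulations of coupled map lattices often show chaos which eventually collapses, after a time which grows exponentially with the number of sites. These \emph{supertransients} were described by Crutchfield and Kaneko \cite{CK,Ka}; see the survey \cite{TL}. We prove that, for $N$ fixed and $\eps\to0$,
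\begin{quote}
\emph{statistical stability of a connected network of $N$ full logistic maps breaks down at the timescale $\eps^{-N+o(1)}$.}
\end{quote}
For $N$ maps which do not interact, the timescale is only $\eps^{-1}$. So interaction makes the statistics much more robust.

The reason is easy to describe. One site falls into a trap at rate $\eps$, but a chaotic neighbour soon shakes it out. Chaos ends only when all sites are caught together, and this happens at rate $\eps^N$. The difficulty is that the shaking is not independent noise. It is produced by the system itself, no direction dominates the others, and a passage near the critical set flattens the distribution of the state, which may make further passages likely.

\subsection{Methods.}
We use bound periods \cite{BC} and hyperbolic times \cite{ABV} in the usual way. The idea that a chaotic neighbour prevents returns to the critical point is due to Viana \cite{Vi}; high derivatives were used for this purpose in \cite{BST}. The exponent $N$ comes from a volume estimate based on Yomdin's theory \cite{Y83,Y87,Gr}. There we fix the size of derivatives along the orbit before reparametrising, as in Burguet's work \cite{Bu}. The last step, an induced map with a small hole, follows the plan of \cite{DK}.

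\subsection{Organisation.}
In \S\ref{sec:statements} we state the theorems. Basic estimates are collected in \S\ref{sec:prel}, and inverse branches are constructed in \S\ref{sec:hyp}. In \S\ref{sec:break} we show that stability fails beyond the timescale $\eps^{-N}$. In \S\ref{sec:pers}, the main part of the paper, we show that it holds up to that timescale. The appendix contains the volume estimate.

\section{Statements}\label{sec:statements}

Fix $N\ge1$, a strongly connected directed graph without loops on the \emph{sites} $1,\dots,N$, and a number $0<\kappa\le 1/(4N)$. Let
\[
 f(s)=4s(1-s),\qquad X=[0,1]^N,\qquad \bff(x)=(f(x_1),\dots,f(x_N)).
\]

\begin{dfn}
An $N\times N$ matrix $A$ is \emph{$\eps$-admissible} if its entries are nonnegative, its row sums are at most $1$, $A_{ii}\ge1-\eps$ for all $i$, and $A_{ij}\ge\kappa\eps$ for every edge $j\to i$.
\end{dfn}

Given a sequence $(A_t)_{t\ge0}$ of $\eps$-admissible matrices, we put
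\[
 F_t(x)=A_t\,\bff(x),\qquad F^n=F_{n-1}\circ\dots\circ F_0,\qquad
 S_n\pot=\sum_{t<n}\pot\circ F^t,\qquad \sbar_n\pot=\frac{S_n\pot}{n}.
\]
Constant sequences are the main case. They include \eqref{eq:kaneko}, on a ring, a box or any other connected graph, and row sums below $1$ allow the logistic parameter to be lowered as well.

Let $m$ be Lebesgue measure on $X$. Let $\mu$ be the product of $N$ copies of $ds/(\pi\sqrt{s(1-s)})$, which is the physical measure of $\bff$, and write $\bar\pot=\int\pot\,d\mu$. Besides continuous observables we consider
\[
 \pot_*(x)=\sum_i\log|f'(x_i)|,\qquad \bar\pot_*=N\log 2 .
\]
Since $\sbar_n\pot_*=n^{-1}\log|\det DF^n|+O(\eps)$, this observable measures the sum of the finite-time Lyapunov exponents. Throughout, $\ell=\lceil\log_2(1/\eps)\rceil$.

\begin{thm}[Persistence of statistical stability]\label{thm:pers}
Let $\pot$ be continuous or equal to $\pot_*$, and let $\xi,\eta>0$. For all sufficiently small $\eps$, every sequence of $\eps$-admissible matrices and every $n\ge\ell^4$,
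\[
 m\{|\sbar_n\pot-\bar\pot|>\xi\}\le n\,\eps^{N-\eta}.
\]
If $\pot$ is continuous, $n(\eps)\to\infty$ and $n(\eps)\le\eps^{-N+\eta}$, then, uniformly in the sequence,
\[
 \lim_{\eps\to0}\int_X|\sbar_{n(\eps)}\pot-\bar\pot|\,dm=0 .
\]
\end{thm}

\begin{example}\label{ex}
Let $w$ be a stochastic matrix with $w_{ij}\ge4\kappa$ on all edges $j\to i$. Put
\[
 \hat A=(1-\tfrac\eps2)I+\tfrac\eps2w,\qquad A^\eps=(1-\tfrac\eps2)\hat A .
\]
Then $A^\eps$ is $\eps$-admissible. It describes logistic maps with parameter $4-2\eps$, coupled as in \eqref{eq:kaneko} with strength $\eps/2$.
\end{example}

\begin{thm}[Breakdown of statistical stability]\label{thm:break}
There is a sequence $\eps_p\to0$ along which the map $A^\eps\bff$ has a superattracting periodic orbit and the following hold for every $\eta>0$.
\begin{enumerate}[label=(\alph*)]
\item Let $A_t=A^\eps$ and $\pot(x)=x_1$, so that $\bar\pot=1/2$. If $\eps$ is small and $\eps^{-\eta}\le n\le\eps^{-N+\eta}$, then $m\{\sbar_n\pot\le1/3\}\ge n\,\eps^{N+\eta}$.
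\item Let $A_t=A^\eps$. There is $\xi>0$, independent of $\eta$, such that whenever $n(\eps)\ge\eps^{-N-\eta}$,
\[
 m\{\sbar_{n(\eps)}\pot_*\le N\log2-\xi\}\to1 .
\]
\item There are a continuous $\chi$ and $\xi>0$ such that, whenever $n(\eps)\ge\eps^{-N-\eta}$, some admissible sequences with $A_t=A^\eps+O(\eps^3)$ satisfy
\[
 m\{\sbar_{n(\eps)}\chi\ge\bar\chi+\xi\}\to1 .
\]
\end{enumerate}
\end{thm}

So in Example~\ref{ex}, the probability of observing wrong statistics at time $n$ is $n\eps^{N+o(1)}$ in the range of (a), and the fully chaotic transient lasts $\eps^{-N+o(1)}$ steps.

\begin{rem}
The threshold for $\eps$ depends on $N$, and we make no claim about infinite lattices. The proof uses the fact that $f$ is conjugate to a tent map by an explicit change of variable, so it does not cover other Misiurewicz base maps. For $N=1$, the result of \cite{DK} is more precise, as it has no factor $\eps^{o(1)}$. Finally, we do not know whether (c) holds with a constant sequence. For constant sequences, sharpness is given by (a) and (b).
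\end{rem}

\section{Preliminaries}\label{sec:prel}

We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Constants may depend on parameters fixed beforehand, but never on $\eps$, the admissible sequence or the orbit. We always take $\eps$ small in terms of these parameters. A tail of an admissible sequence is admissible, so every estimate can be restarted at any time. We use the maximum norm on $\R^N$, in which $F_t$ is $4$-Lipschitz on $X$. We write $x(t)=F^t(x)$ and usually $A$ for $A_t$.

For $s\in[0,1]$, define
\[
 q=s(1-s),\qquad r=|2s-1|,\qquad \theta=\arcsin\sqrt s,\qquad \rho=\sqrt{q(f(s))} .
\]
Then $|f'|=4r$ and $\rho=2r\sqrt q=\frac12|\sin4\theta|\le r$. We write $q_i(t)=q(x_i(t))$, and similarly $r_i,\theta_i,\rho_i$. In the angles $\theta_i$, the measure $\mu$ is normalised Lebesgue measure. Also $m\lesssim\mu$. Admissibility and the concavity of $q$ give
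\begin{equation}\label{eq:basic}
 |x_i(t+1)-f(x_i(t))|\le\eps,\qquad q_i(t+1)\ge\sum_jA_{ij}\rho_j(t)^2 .
\end{equation}

The \emph{sign} of site $i$ at time $t$ is $\mathsf L$ if $x_i(t)\le1/2$, and $\mathsf R$ otherwise. The \emph{word} of length $n$ of a point lists the signs of all sites at all times $t<n$. The map $F^n$ is injective on the points with a given word.

\begin{dfn}
Let $0<\beta\le1/2$. At time $t$, site $i$ has a \emph{$\beta$-return} if $r_i(t)<\eps^\beta$, and it is \emph{$\beta$-clear} if $\rho_i(t)\ge\eps^\beta/2$.
\end{dfn}

\begin{lem}\label{lem:bound}\
\begin{enumerate}[label=(\alph*)]
\item We have $1-x_i(t+1)\le r_i(t)^2+\eps$, and $x_i(t+k)\le4^k(r_i(t)^2+\eps)$ for $k\ge2$. In particular, a $\beta$-return is followed by $\beta\ell-O(1)$ times at which the site has $r_i\ge3/4$ and the signs $\mathsf{R,L,L},\dots$
\item If $r_i\ge r_*$ on $[t_0,t)$, then $q_i(t)\ge\min\{(3/2)^{t-t_0}q_i(t_0),\,r_*^2/3\}$. In particular, if $\rho_i(t_0)\ge\eps^D$ with $D\ge1$, and site $i$ has no $\beta$-return in $[t_0,t_1)$, then it is $\beta$-clear on $[t_0+4D\ell,t_1)$.
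\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:basic}, since $1-f=r^2$ and $f(s)\le4\min(s,1-s)$. For (b), we have $q_i(t+1)\ge4(1-\eps)q_i(t)r_i(t)^2$ and $r^2=1-4q$. The right side is at least $\frac32q_i(t)$ if $q_i(t)\le1/8$, and at least $r_i(t)^2/3$ otherwise. For the last statement, use $q\ge\rho^2/4$ and $\rho^2\ge\min(2q,r^2/2)$.
\end{proof}

Let $d(x,\tilde x)=\max_i|\theta(x_i)-\theta(\tilde x_i)|$. In this metric no direction expands faster than a clear site does.

\begin{lem}\label{lem:angle}\
\begin{enumerate}[label=(\alph*)]
\item Each $F_t$ is $2$-Lipschitz for $d$. If only the coordinate $u=\theta_j(0)$ varies, then for $k\ne j$,
\[
 |\partial_ux_k(t)|\le2^t\sqrt{t\eps},\qquad |\partial_u^2x_k(t)|\lesssim4^tt^2\eps .
\]
\item Suppose that at time $t$, on two orbits, site $i$ has the same sign and $\rho_i\ge\rho_*\ge2\sqrt\eps$. Then
\[
 \theta_i(t+1)-\tilde\theta_i(t+1)=\pm2\bigl(\theta_i(t)-\tilde\theta_i(t)\bigr)+O\bigl(\eps\rho_*^{-2}d(x(t),\tilde x(t))\bigr).
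\]
\item Suppose that $d(x(t_0),\tilde x(t_0))$ is attained at site $i$. Suppose that on both orbits this site is $\frac25$-clear, with the same signs, during $[t_0,t_1)$, where $t_1-t_0\le\ell^4$. Then
\[
 |\theta_i(t_1)-\tilde\theta_i(t_1)|\ge2^{t_1-t_0-1}d(x(t_0),\tilde x(t_0)).
\]
\end{enumerate}
Parts (b) and (c) also hold for tangent vectors.
\end{lem}

\begin{proof}
The angle $\vartheta_j=\theta(f(x_j(t)))$ is a tent map of $\theta_j(t)$ with slopes $\pm2$, and
\begin{equation}\label{eq:dtheta}
 \partial\theta_i(t+1)/\partial\vartheta_j=A_{ij}\rho_j(t)/\sqrt{q_i(t+1)} .
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{eq:basic}, tangent vectors satisfy
\[
 \dot\theta_i(t+1)^2\le4\sum_jA_{ij}\dot\theta_j(t)^2 .
\]
This proves the Lipschitz bound. Since $|\dot x_k|\le|\dot\theta_k|$, it also gives $|\partial_ux_j(t)|\le2^t$ and the first bound for $k\ne j$. The quantities $a_k(t)=4^{-t}|\partial_u^2x_k(t)|$ satisfy
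\[
 a_k(t+1)\le\sum_lA_{kl}\bigl(a_l(t)+2\cdot4^{-t}|\partial_ux_l(t)|^2\bigr).
\]
So all of them are at most $2t+2$, and $\max_{k\ne j}a_k$ increases by $O((t+1)\eps)$ at step $t$. This proves (a).

The set of $\vartheta$ for which $\rho_i\ge\rho_*$ is convex. On it, \eqref{eq:dtheta} equals $1+O(\eps\rho_*^{-2})$ for $j=i$ and $O(\eps/\rho_*)$ otherwise. This proves (b). Part (c) follows from (a) and (b), because $\ell^4\eps^{1/5}\to0$.
\end{proof}

For lower bounds on derivatives we use the weight $\omega_\zeta=\sqrt{q+\zeta}$, with $\zeta\ge\eps$. If $s,s'\in[0,1]$ and $|s'-f(s)|\le\eps$, then $\omega_\zeta(s')^2\le4q(s)r(s)^2+2\zeta$. Hence
\begin{equation}\label{eq:weight}
 |f'(s)|\,\frac{\omega_\zeta(s)}{\omega_\zeta(s')}\ge2\lambda_\zeta(r(s)),\qquad
 \lambda_\zeta(r)=\begin{cases}1,&r^2\ge1/2,\\ r/\sqrt{r^2+4\zeta},&r^2<1/2.\end{cases}
\end{equation}

The next lemma says that, within a bounded multiple of $\ell$ steps, Lebesgue measure concentrates by at most a power of $\eps$.

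\begin{lem}\label{lem:density}
There is a nondecreasing function $D\colon\N\to\N$ such that, for each $K$, each $n\le K\ell$ and each Borel set $E$,
\[
 m((F^n)^{-1}E)\le\eps^{N+2}+\eps^{-D(K)}m(E).
\]
Moreover, outside a set of measure $\eps^{N+1}$, we have $\rho_i(t)\ge\eps^{D(K)}$ for all $i$ and all $t\le K\ell$.
\end{lem}

\begin{proof}
Fix a site and put $a_t=-\log_2\max(r_i(t),\sqrt\eps)$. By Lemma~\ref{lem:bound}(a), a time with $a_t\ge4$ is followed by at least $a_t-3$ times with $a<4$. Hence $\sum_{t<K\ell}a_t\lesssim K\ell$. So for $n\le K\ell$, the Jacobian $|\det DF^n|$ is at least $\eps^{CK}$ times the product of the numbers $r_i(t)$ at the $\frac12$-returns before time $n$.

There are at most $N(3K+1)$ such returns before time $K\ell$. List them in order of time, and choose exponents $D_1,D_2,\dots$ Suppose that the $k$th return, at time $t$, is the first one for which $r_i(t)<\eps^{D_k}$. Then $|\det DF^t|\ge\eps^{CK+D_1+\dots+D_{k-1}}$, and $x(t)$ lies in one of $N$ slabs of measure $\eps^{D_k}$. As $F^t$ is at most $2^{NK\ell}$-to-one, this happens on a set of measure less than $\eps^{N+3}$ if $D_k$ is large in terms of $K,D_1,\dots,D_{k-1}$.

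Outside a set of measure $\eps^{N+2}$, all the Jacobians are therefore bounded below by a fixed power of $\eps$. This gives the first statement. For the second, apply it to the sets $\{\rho(x_i)<\eps^{D'}\}$ with $D'$ large, and increase $D(K)$.
\end{proof}

\begin{lem}\label{lem:words}\
\begin{enumerate}[label=(\alph*)]
\item For continuous $\pot$ and $\xi>0$, there is $c>0$ such that, for all $n$, the points with $|\sbar_n\pot-\bar\pot|>\xi$ have $O(2^{Nn}e^{-cn})$ different words of length $n$.
\item Let $1\le n\le\ell^4$. The points which have a given word of length $n$, and whose sites are all $\frac25$-clear on $[0,n)$, have measure $O(2^{-Nn})$. The points for which some site is not $\frac25$-clear at some time $t\le n$ have measure $O(n\eps^{2/5})$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $\bff$, the cylinders of length $k$ have equal $\mu$-measure and diameter $O(2^{-k})$. For fixed $k$, compactness shows that a point whose coupled orbit has a given word of length $k$ lies within $o(1)$ of the corresponding cylinder of $\bff$, as $\eps\to0$. So, if $k$ is large, $\pot(x(t))$ is within $\xi/4$ of a function of the signs at times $t,\dots,t+k-1$, and the mean of this function over uniformly random words is within $\xi/4$ of $\bar\pot$. Apply Hoeffding's inequality along each residue class modulo $k$.

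(b) Consider the points with a given word of length $t\le n$ whose sites are all clear before time $t$. On this set, $F^t$ expands $d$ by at least $2^{t-1}$, by Lemma~\ref{lem:angle}(c). So the part mapped into a set $E$ has $\mu$-measure at most $2^{N(1-t)}\mu(E)$. For the first claim take $E=X$. For the second, let $E$ be the set where some site is not clear, which has $\mu(E)\lesssim\eps^{2/5}$, and sum over words and over $t$.
\end{proof}

\section{Hyperbolic times}\label{sec:hyp}

Fix $0<\alpha\le1/100$ and put $\delta=\eps^\alpha/2$. Let $r_\delta(x)=\min_ir(x_i)$ if this minimum is less than $\delta$, and $r_\delta(x)=1$ otherwise. Let $\cQ$ be the tiling of $X$ by closed cubes of side $1/\lceil\delta^{-4}\rceil$.

\begin{dfn}
A time $n\ge1$ is \emph{hyperbolic} for $x$ if
\[
 \prod_{t=l}^{n-1}r_\delta(x(t))\ge2^{-(n-l)/10}\qquad\text{for all }0\le l<n .
\]
\end{dfn}

In that case $r_i(l)\ge\delta2^{-(n-l)/10}$ for all $i$ and all $l<n$.

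\begin{lem}\label{lem:hyp}
Let $n$ be hyperbolic for $x$, and let $x(n)\in Q\in\cQ$. There is an inverse branch $h\colon Q\to\R^N$ of the polynomial map $F^n$, with $h(x(n))=x$, such that on $Q$, for all $l<n$,
\[
 \|D(F^l\circ h)\|\lesssim\delta^{-2}(3/5)^{n-l},\qquad
 |(F^l\circ h)_i-x_i(l)|\lesssim\delta\,(2/3)^{n-l}r_i(l).
\]
Moreover, $\log|\det Dh|$ has Lipschitz constant $O(\delta^{-3})$.
\end{lem}

\begin{proof}
Let $\zeta=\delta^4$. At time $t$ use the norm $\max_i|v_i|/\omega_\zeta(x_i(t))$. The inverse of $DF_t(x(t))$ is $A^{-1}=I+O(\eps)$ followed by the diagonal matrix with entries $1/f'(x_i(t))$. By \eqref{eq:weight}, its norm is at most $(1+o(1))/(2r_\delta(x(t)))$. So the product of these norms over $l\le t<n$ is at most $(3/5)^{n-l}$. Passing to the maximum norm costs a factor $O(\delta^{-2})$.

Now continue the inverse branch along a segment in $Q$ issuing from $x(n)$, for as long as the backward orbit $z(t)$ satisfies
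\[
 |z_i(t)-x_i(t)|\le\delta^{1/2}(2/3)^{n-t}r_i(t)\qquad\text{for all }i\text{ and }t<n .
\]
Each inverse derivative is then changed by a diagonal factor of norm $1+O(\delta^{1/2}(2/3)^{n-t})$. So the first estimate holds along the segment. Integrating it over a length at most $\delta^4$ gives the second, because $\frac35\cdot2^{1/10}<\frac23$. The second estimate is stronger than the displayed condition, so the branch continues to all of $Q$. The last statement follows by differentiating $\sum_{l,i}\log|f'((F^l\circ h)_i)|$.
\end{proof}

If $h(Q)\subset X$, we call $h(Q)$ a \emph{piece of order $n$}. A piece is determined by $Q$ and its word. So two pieces of the same order are equal or have disjoint interiors.

\section{Breakdown of statistical stability}\label{sec:break}

Here we prove Theorem~\ref{thm:break}. We construct a trap of volume about $\eps^N$, and show that each hyperbolic time gives a chance of about $\eps^N$ of falling into it. Theorem~\ref{thm:pers} is used only for part (a), and its proof does not depend on this section.

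Let $c_k$ be the orbit of $c_0=1/2$ under $(1-\eps/2)f$. Then $c_2\asymp\eps$, and $c_{k+1}\ge\frac32c_k$ whenever $c_k\le1/2$. For large $p$, let $\eps_p$ be the least $\eps>0$ with $\max_{2\le k\le p}c_k=1/2$. For $\eps=\eps_p$ we have $c_p=1/2$ and $c_k\le(2/3)^{p-k}$ for $2\le k\le p$. Therefore
\[
 \tfrac12=c_2\prod_{k=2}^{p-1}4(1-\tfrac\eps2)(1-c_k)\asymp4^p\eps .
\]
From now on $\eps=\eps_p$. We consider the sequences
\begin{equation}\label{eq:seq}
 A_t=\bigl(1-\tfrac\eps2-\tfrac18\upsilon_t\eps^3\bigr)\hat A,\qquad 0\le\upsilon_t\le1,
\end{equation}
all of which are admissible. Let $\mathbf c=(\frac12,\dots,\frac12)$. If all $\upsilon_t$ vanish, then $\mathbf c$ is periodic, because $\hat A$ is stochastic, and $|F^p(x)-\mathbf c|\le4^p|x-\mathbf c|^2$. So this orbit is superattracting. In general there is an additional error $O(4^p\eps^3)=O(\eps^2)$. Hence, for a small constant $c>0$, an orbit which visits
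\[
 Z=\{x:|x-\mathbf c|\le c\,\eps\}
\]
returns to $Z$ every $p$ steps. By Lemma~\ref{lem:bound}(a), the sum of $x_1(t)$ over each such period is $O(1)$.

Let $Y_n$ be the set of points which visit $Z$ by time $n$, and put
\[
 \Psi_n(x)=\sum_{t<n}\log_2\frac1{r_\delta(x(t))} .
\]

\begin{lem}\label{lem:trap}
For each sequence \eqref{eq:seq} and each $n\ge1$,
\[
 m\{\Psi_n\le n/20\}\lesssim n^{-1}\bigl(1+\eps^{-N-9N\alpha}m(Y_{n+\ell})\bigr).
\]
\end{lem}

\begin{proof}
Let $k_1$ be the least integer with $2^{-k_1}\le\delta^4/16$. Each side of a cube $Q\in\cQ$ contains an interval which $f^{k_1}$ maps homeomorphically onto $[0,1]$. Any $k_1$ consecutive steps of the coupled system differ from $\bff^{k_1}$ by at most $4^{k_1}\eps=o(1)$. By the Poincar\'e--Miranda theorem, they map $Q$ onto a set which contains $Z$. As each step is $4$-Lipschitz, the part of $Q$ mapped into $Z$ has measure at least $4^{-Nk_1}m(Z)\gtrsim\eps^{N+8N\alpha}$.

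Let $H_k$ be the set of points for which $k$ is hyperbolic. By Lemma~\ref{lem:hyp}, pieces of order $k$ cover $H_k$, except for points within $(3/5)^k$ of $\partial X$. On such a piece, $r_i(t)\gtrsim\delta2^{-p/10}\gg\eps$ for $k-p\le t<k$. So no point of the piece visits $Z$ before time $k$. By bounded distortion, the points whose first visit to $Z$ occurs in $[k,k+k_1]$ have measure
\[
 \gtrsim\eps^{N+8N\alpha}\bigl(m(H_k)-C(3/5)^k\bigr).
\]
Each point is counted for at most $k_1+1\le\ell$ values of $k$. Hence
\[
 \sum_{k\le n}m(H_k)\lesssim1+\eps^{-N-9N\alpha}m(Y_{n+\ell}).
\]
Finally, we use Pliss's argument. The time $k$ is hyperbolic exactly when the sequence $l/10-\Psi_l$, $0\le l\le k$, attains its maximum at $l=k$. The increments of this sequence are at most $1/10$. So if $\Psi_n\le n/20$, there are at least $n/2$ hyperbolic times up to $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:break}]
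Take $\alpha\le\eta/(10N)$. By Lemma~\ref{lem:trap},
\begin{equation}\label{eq:psi}
 m\{\Psi_n\le n/20\}\to0\qquad\text{if }n\ge\eps^{-N-\eta}.
\end{equation}
Let $\xi_0=1/200$. Choose $\tau>0$ so small that the continuous observable $\pot_1=\sum_i\log\max(|f'(x_i)|,\tau)$ has $\bar\pot_1\le\bar\pot_*+\xi_0$. For small $\eps$, we have $\pot_1-\pot_*\ge\frac12\log(1/r_\delta)$. Hence
\begin{equation}\label{eq:impl}
 \sbar_n\pot_1\le\bar\pot_1+\xi_0\ \text{ and }\ \sbar_n\pot_*\ge\bar\pot_*-\xi_0
 \quad\Longrightarrow\quad\Psi_n\le n/20 .
\end{equation}

(a) Let $n'=\lfloor n/4\rfloor$. By Theorem~\ref{thm:pers} and \eqref{eq:impl}, $m\{\Psi_{n'}\le n'/20\}\to1$. Lemma~\ref{lem:trap} then gives $m(Y_{n'+\ell})\ge n\eps^{N+\eta}$. On $Y_{n'+\ell}$ we have $\sbar_n\pot\le1/4+o(1)$.

(b) Let $c$ be given by Lemma~\ref{lem:words}(a) for $\pot_1$ and $\xi_0$, and let $\xi=\min(\xi_0,c/2)$. By change of variables, the points with a given word and with $\sbar_n\pot_*\ge\bar\pot_*-\xi$ have measure at most $2^{-Nn}e^{(\xi+O(\eps))n}$. So the points which satisfy this inequality and also $\sbar_n\pot_1>\bar\pot_1+\xi_0$ have measure tending to $0$. The remaining points with $\sbar_n\pot_*\ge\bar\pot_*-\xi$ are covered by \eqref{eq:impl} and \eqref{eq:psi}.

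(c) Choose a continuous $\chi\ge0$ which equals $1$ near $\partial X$ and has $\bar\chi\le\alpha/(800N)$. By Lemma~\ref{lem:bound}(a), after each $\alpha$-return a site spends at least $\alpha\ell/2$ steps so close to $\{0,1\}$ that $\chi=1$. Counting returns in this way, we get
\[
 \Psi_n\le8N\alpha^{-1}S_n\chi+O(\ell)+\Psi_n',\qquad
 \Psi_n'=\sum_{t<n}\sum_i\log_2^+\frac{\eps^4}{r_i(t)} .
\]
Take the $\upsilon_t$ in \eqref{eq:seq} independent and uniformly distributed, and $x$ distributed by $m$. Given the past, $x_i(t)$ has a density $O(\eps^{-3})$ near $1/2$. So $\Psi_n'$ has expectation $O(n\eps)$. Fix a realisation of $(\upsilon_t)$ with $\int\Psi_n'\,dm\lesssim n\eps$. Then \eqref{eq:psi} shows that $\sbar_n\chi\ge\alpha/(400N)$ on a set of measure tending to $1$.
\end{proof}

\section{Persistence of statistical stability}\label{sec:pers}

We now prove Theorem~\ref{thm:pers}, in four steps.
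\begin{itemize}
\item {}[Proposition~\ref{prop:growth}] Outside a set of measure $\eps^{N-\eta}$, the derivative becomes large in some direction. This is where the exponent $N$ enters.
\item {}[Proposition~\ref{prop:one}] Growth of the derivative produces one site which is clear for a long time.
\item {}[Proposition~\ref{prop:all}] A clear site stops its neighbours from returning. So all sites become clear for a long time.
\item {}[Proposition~\ref{prop:induce}] This yields an induced map with a hole of size $\eps^{N-\eta}$, which we iterate.
\end{itemize}

\subsection{Growth of the derivative}
We first show that orbits which differ by more than about $\eps$ are eventually separated by their signs.

\begin{lem}\label{lem:sep}
Fix $k\ge1$. If two points have the same word of length $n+2k\ell$, then $|x(t)-\tilde x(t)|\lesssim\eps^{1-2^{-k}}$ for all $t\le n$.
\end{lem}

\begin{proof}
Let $\Delta_i(t)$ be the distance from $x_i(t)$ to $\tilde x_i(t)$ in the metric $|ds|/\omega_\eps(s)$. Then $|x_i(t)-\tilde x_i(t)|\le\Delta_i(t)\le\pi$. Suppose that the words agree on $[0,t_1)$ and that $\Delta_i(t)\le\Delta\le\pi$ for all $i$ and all $t\le t_1$. It suffices to show that $\Delta_i(t)\lesssim\sqrt{\eps\Delta}$ for $t\le t_1-2\ell$, and to iterate this $k$ times.

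The inputs from the other sites to site $i$ differ on the two orbits by at most $4\eps\Delta$. So \eqref{eq:weight} gives
\[
 \Delta_i(t+1)\ge2(1-\eps)\bar\lambda\,\Delta_i(t)-4\sqrt\eps\,\Delta,
\]
where $\bar\lambda$ is the mean of $\lambda_\eps(r)$, in our metric, between $x_i(t)$ and $\tilde x_i(t)$.

Call $t$ \emph{deep} if $r_i(t)$ and $\tilde r_i(t)$ are both at most $50\sqrt\eps$. During the $\ell/2-O(1)$ steps after a deep time $t\le t_1-\ell$, we have $\bar\lambda=1$ by Lemma~\ref{lem:bound}(a). Running the inequality backwards through these steps gives $\Delta_i(t+1)\lesssim\sqrt\eps\Delta$. At the deep time itself, $\bar\lambda\gtrsim\Delta_i(t)/\sqrt\eps$. Hence $\Delta_i(t)^2\lesssim\eps\Delta$.

If $t$ is not deep, then $r\ge5\sqrt\eps$ on at least nine tenths of the interval, so $\bar\lambda\ge0.8$. Thus $\Delta_i(t)\le\frac23\Delta_i(t+1)+O(\sqrt\eps\Delta)$. Starting from $t\le t_1-2\ell$, apply this up to the next deep time, or for $\ell$ steps if there is none that soon. As $(2/3)^\ell\le\sqrt\eps$, the claim follows.
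\end{proof}

We shall apply Lemma~\ref{lem:vol} of the appendix twice. It bounds the measure of a set in terms of a list of \emph{observations}, some of which are \emph{constrained} on the set. For small $\gamma>0$, put $b=\lfloor\gamma\ell/3\rfloor$ and $\varrho=5^{-b}\ge\eps^\gamma$. The \emph{basic observations} are
\[
 g_l=F^{lb}/\varrho,\qquad l=0,1,2,\dots
\]
For $x\in X$ and complex $z$ with $|z|\le1/4$, we have $|F_t(x+z)-F_t(x)|\le5|z|$. By Cauchy's estimates, for $0\le k\le b$, the state $x(lb+k)$ is a function of $g_l$ whose derivatives of each order are $O(1)$. In particular, $g_{l+1}$ is a function of $g_l$ with derivatives $O(\eps^{-\gamma})$, as Lemma~\ref{lem:vol} requires.

\begin{prop}\label{prop:growth}
For all $B,\eta>0$ there is $K\in\N$ such that
\[
 m\bigl\{x:\ |\partial x_i(t)/\partial x_j|\le\eps^{-B}\text{ for all }i,j\text{ and all }t\le K\ell\bigr\}\le\eps^{N-\eta}.
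\]
\end{prop}

\begin{proof}
Take $\gamma<\eta/(2N+3)$, an integer $k$ with $2^{-k}<\gamma$, and $L_0=\lceil7k/\gamma\rceil$, so that $L_0b\ge2k\ell$. Let $J_l$ be the Jacobian of $(g_0,\dots,g_l)$. It increases with $l$, and on the set in question $J_l\lesssim\eps^{-BN}J_0$ as long as $lb\le K\ell$. Hence, if $K$ is large, each point of the set has an index $L_1$ such that, with $L_2=L_1+L_0$,
\[
 L_2b\le K\ell,\qquad J_{L_2}\le\eps^{-\gamma}J_{L_1}.
\]
Split the set according to $L_1$, and according to the sites, times and signs of all $\frac\gamma{10}$-returns up to time $K\ell$. The number of returns is bounded, by Lemma~\ref{lem:bound}(a). So there are $\ell^{O(1)}$ classes. Let $E$ be one of them.

Suppose that the observations $g_0,\dots,g_{L_2}$ of two points of $E$ differ by at most $N$. Then their orbits stay within $N(4/5)^b<\eps^{\gamma/10}/2$ up to time $L_2b$. So they have the same word of length $L_2b$. By Lemma~\ref{lem:sep}, the additional observation
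\[
 g=\eps^{\gamma-1}(F^{lb})_{0\le l\le L_1}
\]
differs at the two points by at most $1$. That is, $g$ is constrained on $E$. Appending $g$ to $g_0,\dots,g_{L_2}$ raises the Jacobian to at least
\[
 (\varrho\,\eps^{\gamma-1})^NJ_{L_1}\ge\eps^{-N+(2N+1)\gamma}J_{L_2}.
\]
By Lemma~\ref{lem:vol}, $m(E)\le\eps^{N-(2N+2)\gamma}$. Now sum over the classes.
\end{proof}

\subsection{A first clear site}
We need intervals of time which are long compared with everything that precedes them. We express this with an arbitrary function $\Gamma\colon\N\to\N$. There is no loss in assuming that $\Gamma$ is nondecreasing and that $\Gamma(K)>K$.

\begin{prop}\label{prop:one}
For all $\Gamma$ and $\eta>0$ there is $K_*$ with the following property. For $x$ outside a set of measure $O(\eps^{N-\eta})$, there is $K\le K_*$ such that some site is $\alpha$-clear on $[K\ell,\Gamma(K)\ell)$.
\end{prop}

\begin{proof}
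Let $M=\lceil4N/\alpha\rceil$ and $K_0=1$. For $p=1,\dots,M$, put
\[
 B_p=K_{p-1}+2D(K_{p-1})+1 .
\]
Let $K_p'\ge K_{p-1}$ be given by Proposition~\ref{prop:growth} for $B_p$, and let $K_p=\Gamma(K_p')$. Discard the $M$ sets of Proposition~\ref{prop:growth}. Discard also the exceptional sets of Lemma~\ref{lem:density} for $K_0,\dots,K_M$. We shall show that the remaining points for which no site is clear on any of the intervals $[K_p'\ell,K_p\ell)$ have measure at most $\eps^N$.

Let $x$ be such a point, and put $\Sigma(t)=\max_{i,j}|\partial\theta_i(t)/\partial x_j|$. Then $\Sigma(0)\le\eps^{-D(1)}$ and $\Sigma(t+1)\le2\Sigma(t)$. Let $t_p$ be the first time at which $\Sigma>\eps^{-B_p}$. We have $K_{p-1}\ell<t_p\le K_p'\ell$. Let $(i,j)$ attain $\Sigma(t_p)$, and let $n_p\ge t_p$ be the first time at which site $i$ is not $\alpha$-clear. By assumption $n_p<K_p\ell$. Lemma~\ref{lem:angle}(c) gives
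\[
 |\partial\theta_i(n_p)/\partial x_j|\ge\tfrac12\Sigma^*,\qquad \Sigma^*=\max_{t\le n_p}\Sigma(t).
\]

Choose the integer $a$ with $\frac12<2^a\rho_i(n_p)^2\le1$, and put $\hat g_p=2^a\rho_i(n_p)^2$. Note that $2^a\le\eps^{-2D(K_p)}$. Split the points according to $(i,n_p,a)$ for all $p$. There are $\ell^{O(1)}$ classes. On a class $E$, each $\hat g_p$ is a fixed polynomial with values in $[0,1]$, so it is constrained. Use the basic observations with $\gamma=\alpha/2$, and insert $\hat g_p$ after the last $g_l$ with $lb\le n_p$.

Since $|d\rho^2/d\theta|=4\rho|\cos4\theta|$ and $\rho_i(n_p)<\eps^\alpha/2$, we have
\[
 |\partial\hat g_p/\partial x_j|\ge\eps^{-\alpha}\Sigma^* .
\]
The $x_j$-derivatives of the earlier basic observations are at most $\Sigma^*/\varrho$. Those of the earlier $\hat g_{p'}$ are at most $4\eps^{-D(K_{p-1})}\max_{t\le K_{p-1}\ell}\Sigma(t)$, which is less than $\eps^{-B_p}\le\Sigma^*$. By \eqref{eq:gain}, inserting $\hat g_p$ multiplies the Jacobian by a factor $\gtrsim\varrho\eps^{-\alpha}\ge\eps^{-\alpha/2}$. The product of these $M$ factors is $\gtrsim\eps^{-2N}$. Lemma~\ref{lem:vol} gives $m(E)\lesssim\eps^{2N-1/2}$, and we sum over the classes.
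\end{proof}

\subsection{Clear sites spread}
After a return, the derivative of a site is governed by a lacunary series in the angle of a clear neighbour. The following lemma says that this series is rarely small.

\begin{lem}\label{lem:lac}
There is $\gamma_0>0$, depending only on $\kappa$, with the following property. Let
\[
 W(\vartheta)=W_0(\vartheta)+\sum_{l=0}^{k-1}a_l2^{-l}\sin(2^{l+2}\vartheta),\qquad\kappa\le|a_l|\le1,
\]
where $W_0$ is affine, and let $2^{-k}\le\tau<1$. In each interval of length $\pi/2$, the set $\{|W|\le\tau\}$ has measure $O(\tau^{\gamma_0})$, with a constant depending only on $\kappa$.
\end{lem}

\begin{proof}
Fix $\nu$ with $2^{\nu-1}\ge1+4/\kappa$. Take $k_0\le k$, and let $h_p=\frac\pi2p2^{-k_0}$ for $1\le p<2^{k_0}$. Among points of the sublevel set which differ by multiples of $h_1$, one is the largest. These largest points have measure at most $h_1$. Every other point of the set satisfies $|W_p(\vartheta)|\le2\tau$ for some $p$, where $W_p(\vartheta)=W(\vartheta+h_p)-W(\vartheta)$.

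Let $l<k_0$ be the largest index for which $2^{l+2}h_p$ is not a multiple of $2\pi$. It is then an odd multiple of $\pi$. So $W_p$ is the sum of a constant, the term $-2a_l2^{-l}\sin(2^{l+2}\vartheta)$, and terms with smaller indices. In the derivatives of orders $\nu$ and $\nu+1$, the latter terms add up to at most a quarter of the amplitude of the former. Hence our interval splits into $O(2^{k_0})$ intervals, on each of which one of these two derivatives has modulus $\gtrsim1$.

If $|g^{(j)}|\gtrsim1$ on an interval, then $\{|g|\le2\tau\}$ has measure $O(\tau^{1/j})$ there \cite{CCW}. So the measure we seek is $O(2^{-k_0}+4^{k_0}\tau^{1/(\nu+1)})$. Take $2^{k_0}\asymp\tau^{-\gamma_0}$, with $\gamma_0=1/(3\nu+3)$.
\end{proof}

From now on we assume that $\alpha\le\min(1/100,\gamma_0/160)$.

\begin{lem}\label{lem:few}
Fix $K,M\ge1$ and let $T=K\ell$. Each of the following events has measure at most $\eps^{\alpha M/2}$.
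\begin{enumerate}[label=(\alph*)]
\item During $[0,T)$, site $i$ is $\frac25$-clear and has more than $M$ $\alpha$-returns.
\item During $[0,T)$, site $j$ is $\alpha$-clear and site $i$ has more than $M$ $\frac25$-returns, where $j\to i$ is an edge.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let only $\theta_i(0)$ vary. By Lemma~\ref{lem:angle}(c), the points of the event with given signs at site $i$ form a set of diameter $O(2^{-T})$. Each of the first $M$ returns determines the next $\alpha\ell-O(1)$ signs. So at most $O(T^M2^{T-\alpha M\ell})$ sign sequences occur. Integrate over the other coordinates.

(b) Let only $u=\theta_j(0)$ vary. Prescribe the times $n_1<\dots<n_M$ of the first $M$ $\frac25$-returns of site $i$. Prescribe also the time $n_p'$ of the first $\frac13$-return after each $n_p$. Then $n_p'\le n_{p+1}$ for $p<M$, and $n_M'<T$. There are $\ell^{O(1)}$ choices. Let $E$ be the corresponding set of values of $u$.

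\smallskip
\emph{Claim.} Let $(n,n')=(n_p,n_p')$. Let $U$ be an interval which meets $E$, with $\frac1{200}\le2^n\eps^{-\alpha}|U|\le\frac1{100}$. Then the $2^{-n'}$-neighbourhood of $E\cap U$ has measure $O(\eps^\alpha|U|)$.
\smallskip

Assume the claim. For each $p$, partition $[0,\pi/2]$ into intervals of this size, and let $E_p$ be the union of those which meet $E$. Then $E_{p+1}$ lies in the $2^{-n_p'}$-neighbourhood of $E$. So $|E_{p+1}|\lesssim\eps^\alpha|E_p|$, and finally $|E|\lesssim\eps^{\alpha M}$. This proves (b). We prove the claim in three steps. Note that $2^{n'-n}\gtrsim\eps^{-2/5}$, by Lemma~\ref{lem:bound}(a).

\smallskip
\emph{Step 1: the state at time $n$.} By Lemma~\ref{lem:angle}(a), we have $\rho_j(t)\ge\eps^\alpha/4$ on all of $U$ for $t\le n$. By Lemma~\ref{lem:angle}(b), there is an affine function $\vartheta(u)$ of slope $\pm2^n$ such that on $U$,
\[
 \theta_j(n)=\vartheta+O(\eps^{0.9}),\qquad \partial_u\theta_j(n)=\pm2^n(1+O(\eps^{0.9})).
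\]
By Lemma~\ref{lem:angle}(a) again, $r_i(n)$ varies on $U$ by at most $\sqrt\eps$. Let $\omega_*$ be the value of $r_i(n)+\sqrt\eps$ at some point of $U$, so that $\omega_*\lesssim\eps^{2/5}$. Write $\omega(t)=\omega_\eps(x_i(t))$. From \eqref{eq:basic} and $A_{ij}\ge\kappa\eps$ we get, on $U$,
\begin{equation}\label{eq:omega}
 \omega(n+1)\asymp\omega_*,\qquad \sqrt{q_i(n+1)}\gtrsim\eps^\alpha\omega_* .
\end{equation}

\emph{Step 2: the derivative of site $i$.} Put
\[
 v(t)=\partial_ux_i(t),\qquad e(t)=\sum_{j'\ne i}(A_t)_{ij'}\,\partial_uf(x_{j'}(t)),\qquad
 P(t)=\prod_{s=n+1}^{t-1}(A_s)_{ii}f'(x_i(s)).
\]
Then $|e(t)|\lesssim\eps2^t$. Say that $u\in U$ is \emph{regular up to $t$} if $r_i(s)\ge\eps^{1/3}/2$ for $n<s<t$. For such $u$, with $n<t\le n'$,
\begin{equation}\label{eq:v}
 v(t)=P(t)\Bigl((A_n)_{ii}\,\partial_uf(x_i(n))+\sum_{s=n}^{t-1}\frac{e(s)}{P(s+1)}\Bigr),
\end{equation}
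and
\begin{equation}\label{eq:P}
 2^{t-n}\omega(t)/\omega_*\lesssim|P(t)|\lesssim2^{t-n}\eps^{-\alpha}/\omega_* .
\end{equation}
The lower bound in \eqref{eq:P} follows from \eqref{eq:weight} and \eqref{eq:omega}. The upper bound follows from \eqref{eq:omega} and the inequality $A_{ii}|f'(x_i(s))|\sqrt{q_i(s)}\le2\sqrt{q_i(s+1)}$, which is a consequence of \eqref{eq:basic}.

We estimate the terms in the bracket of \eqref{eq:v}. The first is a constant multiple of $(x_i(n)-\frac12)v(n)$. By Lemma~\ref{lem:angle}(a), $v(n)$ is $O(2^n\sqrt{T\eps})$ and is constant on $U$ up to $O(2^nT^2\eps)$. Also $|x_i(n)-\frac12|\lesssim\eps^{2/5}$. So the first term equals
\[
 2^{n+1}\eps\bigl(W_0(\vartheta)+O(\eps^{1/3})\bigr),
\]
where $W_0$ is affine with slope $O(T)$.

Next, let $k=\lfloor\ell/20\rfloor$ and $0\le l<k$. By Lemma~\ref{lem:bound}(a), all of $U$ is regular up to $n+k+1$, and $P(n+l+1)=\pm4^l(1+O(\eps^{1/2}))$, with a sign which does not depend on $u$. The sites other than $j$ contribute $O(\eps2^{n+l}\sqrt{T\eps})$ to $e(n+l)$. Induction on $l$ shows that the $u$-derivatives of $f(x_j(n+l))$ and of
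\[
 f^{l+1}(x_j(n))=\sin^2(2^{l+1}\theta_j(n))
\]
differ by $O(8^l\eps2^n)$. Using Step 1, we obtain
\[
 \frac{e(n+l)}{P(n+l+1)}=2^{n+1}\eps\,2^{-l}\bigl(a_l\sin(2^{l+2}\vartheta)+O(\eps^{1/3})\bigr),
 \qquad a_l=\pm\frac{(A_{n+l})_{ij}}{\eps}.
\]

It remains to treat $l\ge k$. Until site $i$ first enters $(\frac18,\frac78)$, each factor of $P$ has modulus at least $3(1-\eps)$. Afterwards $\omega\gtrsim\eps^{1/3}$, by Lemma~\ref{lem:bound}(b). So \eqref{eq:P} gives $|P(n+l+1)|\gtrsim\min(3^l,2^l\eps^{-1/15})$. These terms therefore add up to
\[
 O\bigl(2^n\eps((2/3)^k+T\eps^{1/15})\bigr)=O(2^n\eps^{1+1/40}).
\]
Let $W$ be the function of Lemma~\ref{lem:lac} with these $W_0$ and $a_l$, composed with $\vartheta(u)$. It has Lipschitz constant $O(T2^n)$. We have shown that if $u$ is regular up to $t$ and $n+k<t\le n'$, then
\begin{equation}\label{eq:vW}
 v(t)=2^{n+1}\eps\,P(t)\bigl(W(u)+O(\eps^{1/40})\bigr).
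\end{equation}

\emph{Step 3: the return at time $n'$.} The $2^{-n'}$-neighbourhood of the set $\{u\in U:|W|<\eps^{1/80}\}$ lies in $\{|W|\le2\eps^{1/80}\}$. By Lemma~\ref{lem:lac}, its measure is $O(2^{-n}\eps^{\gamma_0/80})=O(\eps^\alpha|U|)$.

Now let $u_0\in E\cap U$ satisfy $|W(u_0)|\ge\eps^{1/80}$. Put
\[
 v_*=2^{n'}\eps|W(u_0)|/\omega_*,\qquad R=\min\bigl(\eps^{2\alpha}/v_*,\ 2^{-n}\eps^{1/40}\bigr),
\]
and $U'=U\cap[u_0-R,u_0+R]$. On $U'$ we have $W=W(u_0)(1+o(1))$.

We show by induction on $t\le n'$ that all of $U'$ is regular up to $t$. Suppose that this holds for some $t>n+k$. By \eqref{eq:P} and \eqref{eq:vW}, $|v(t)|\lesssim\eps^{-\alpha}2^{t-n'}v_*$ on $U'$. So $x_i(t)$ varies on $U'$ by $O(\eps^\alpha2^{t-n'})$. If $t<n'$, then at $u_0$ we have $r_i(t)\ge\eps^{1/3}$. As the site is near $1/2$ at time $n'$, Lemma~\ref{lem:bound}(a) also gives $r_i(t)\gtrsim2^{t-n'}$ at $u_0$. Hence $r_i(t)\ge\eps^{1/3}/2$ on $U'$, which completes the induction.

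The same bound at $t=n'$ shows that $x_i(n')=\frac12+o(1)$ on $U'$. Thus $|v(n')|\gtrsim v_*$ on $U'$, and $E\cap U'$ lies in an interval of length $O(\eps^{1/3}/v_*)$. By Lemma~\ref{lem:angle}(a), $v_*\lesssim2^{n'}\sqrt{T\eps}$, so $\eps^{1/3}/v_*\ge2^{-n'}$. On the other hand,
\[
 v_*\gtrsim2^n\eps^{-2/5}\eps^{1+1/80}\eps^{-2/5}=2^n\eps^{1/5+1/80}.
\]
Consequently the $2^{-n'}$-neighbourhood of $E\cap U'$ has measure
\[
 \lesssim\eps^{1/3}/v_*\lesssim R\max(\eps^{1/3-2\alpha},\eps^{23/240})\le\eps^\alpha R .
\]
Since $R\le|U|$, the Besicovitch covering theorem lets us cover all such points $u_0$ by intervals $[u_0-R,u_0+R]$ of total length $O(|U|)$. The claim follows.
\end{proof}

In Lemma~\ref{lem:few}, the exponent $\alpha M/2$ does not depend on $K$ and can be made as large as we like. It can therefore absorb the concentration allowed by Lemma~\ref{lem:density}, whatever has happened earlier.

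\begin{prop}\label{prop:all}
For all $\Gamma$ and $\eta>0$ there is $K_*$ with the following property. For $x$ outside a set of measure $O(\eps^{N-\eta})$, there is $K\le K_*$ such that all sites are $\alpha$-clear on $[K\ell,\Gamma(K)\ell)$.
\end{prop}

\begin{proof}
Give a site \emph{grade} $2$ on an interval of time if it is $\alpha$-clear throughout. Otherwise give it grade $1$ if it is $\frac25$-clear throughout, and grade $0$ if not. For $2\le p\le2N$, consider the statement of the proposition with the following conclusion: on $[K\ell,\Gamma(K)\ell)$, some site has grade $2$ and the grades add up to at least $p$. The case $p=2$ is Proposition~\ref{prop:one}, and we want the case $p=2N$. Assume the statement for some $p<2N$ and all functions $\Gamma$.

Given $\Gamma$, define
\[
 K^+=K+4D(K),\qquad \Gamma_1(K)=\Gamma(K^+),\qquad M(K)=\lceil2(D(K)+N+1)/\alpha\rceil .
\]
Let $\Gamma'(K)$ be the $(M(K)+1)$th iterate of $\Gamma_1$ at $K$. Apply the assumption to $\Gamma'$. We obtain a bounded $K$ and the interval $\mathcal I=[K\ell,\Gamma'(K)\ell)$.

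If all grades on $\mathcal I$ equal $2$, we are done. If some site $i$ has grade $1$, put $\beta=\alpha$. Otherwise, by strong connectivity, there is an edge from a site of grade $2$ to a site $i$ of grade $0$, and we put $\beta=\frac25$. Apply Lemma~\ref{lem:few} from time $K\ell$, and pull back using Lemma~\ref{lem:density}. Outside a set of measure $O(\eps^{N+1})$, site $i$ has at most $M(K)$ $\beta$-returns in $\mathcal I$.

The interval $\mathcal I$ is a union of $M(K)+1$ intervals of the form $[\tilde K\ell,\Gamma_1(\tilde K)\ell)$. One of them contains no such return. Outside another set of measure $O(\eps^{N+1})$, we have $\rho_i(\tilde K\ell)\ge\eps^{D(\tilde K)}$. By Lemma~\ref{lem:bound}(b), site $i$ is then $\beta$-clear on $[\tilde K^+\ell,\Gamma(\tilde K^+)\ell)$. On this subinterval of $\mathcal I$, the grade of site $i$ has increased and no grade has decreased. Only boundedly many values of $K$, $\tilde K$ and the sites occur, so the exceptional sets add up to $O(\eps^{N-\eta})$.
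\end{proof}

\subsection{Inducing scheme}

\begin{prop}\label{prop:induce}
For all $\eta>0$ and $K_1\in\N$ there is $K_*$ with the following property. There is a finite family of pieces with disjoint interiors and with orders in $[K_1\ell,K_*\ell]$, each contained in a cube of $\cQ$, which covers $X$ up to a set of measure $O(\eps^{N-\eta})$.
\end{prop}

\begin{proof}
We choose $K_1<K_2<\cdots$ inductively, and write $n_0=0$, $n_p=K_p\ell$ and $D_p=D(K_p)$. Call $x$ \emph{safe at $p$} if the following two conditions hold.
\begin{itemize}
\item We have $\rho_i(t)\ge\eps^{D_p}$ for all $i$ and all $t\le n_p$.
\item The points $x(n_0),\dots,x(n_p)$ are at distance more than $\eps^{D_p+N+2}$ from the boundaries of the cubes of $\cQ$.
\end{itemize}
By Lemma~\ref{lem:density}, this fails on a set of measure $O(\eps^{N+1})$. The number of $\alpha$-returns before time $n_p$ is bounded in terms of $K_p$. So we can choose $K_{p+1}$ so large that, for every $x$ which is safe at $p$,
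\[
 \prod_{t<n_p}r_\delta(x(t))\ge2^{-(n_{p+1}-n_p)/10},\qquad
 4^{n_p}(3/5)^{n_{p+1}}\le\eps^{D_p+N+2}.
\]

Apply Proposition~\ref{prop:all} with $\Gamma(K)=K_{p+1}$, where $p$ is the least index with $K_p\ge K$. Outside a set of measure $O(\eps^{N-\eta})$, each $x$ has a bounded index $p$ such that $x$ is safe at $p$ and all sites are $\alpha$-clear on $[n_p,n_{p+1})$. On this interval $r_\delta=1$. So $n_{p+1}$ is a hyperbolic time, and Lemma~\ref{lem:hyp} gives a set $V=h(Q)\ni x$ of diameter at most $(3/5)^{n_{p+1}}$.

By safety, $V$ lies inside a cube of $\cQ$, so it is a piece. Also, its images at times $n_1,\dots,n_p$ avoid the boundaries of all cubes. Hence $V$ does not meet the boundary of any piece of order $n_1,\dots,n_p$. It follows that any two of the pieces so obtained are nested or have disjoint interiors. Keep the maximal ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pers}]
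It suffices to prove the first statement with $3\xi$ and $3\eta$ in place of $\xi$ and $\eta$. Take $\alpha$ as above, and so small that $5N\alpha\le\min(\eta,1/10)$. Apply Proposition~\ref{prop:induce} with a large $K_1$. In each cube of $\cQ$, the uncovered part has relative measure $O(\delta^{-4N}\eps^{N-\eta})\le\eps^{N-2\eta}$.

Call a piece of order $\tau$ \emph{bad} if $|S_\tau\pot-\tau\bar\pot|>2\xi\tau$ at one of its points. By Lemma~\ref{lem:hyp}, $\sbar_\tau\pot$ varies by $o(1)$ on each piece. So $|S_\tau\pot-\tau\bar\pot|>\xi\tau$ everywhere on a bad piece. We estimate the measure of the bad pieces.

By Lemma~\ref{lem:words}(b), all sites are $\frac25$-clear up to time $K_*\ell$, except on a set of measure $O(\ell\eps^{2/5})$. If $\pot$ is continuous, Lemma~\ref{lem:words} shows that the clear points in bad pieces have measure $O(\sum_{\tau\ge K_1\ell}e^{-c\tau})\le\eps$, provided $K_1$ is large. If $\pot=\pot_*$, then along a clear orbit
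\[
 |f'(x_i(t))|=\frac{2\rho_i(t)}{\sqrt{q_i(t)}}=2\sqrt{\frac{q_i(t+1)}{q_i(t)}}\,\bigl(1+O(\eps^{1/5})\bigr),
 \qquad \eps\le q_i(t)\le1 .
\]
So $|S_\tau\pot_*-\tau\bar\pot_*|\le N\ell$, and there are no clear points in bad pieces once $K_1>N/\xi$. In both cases, the bad pieces have relative measure at most $\eps^{1/5}$ in each cube.

Now iterate. A point in a piece of order $\tau$ is mapped by $F^\tau$ into a cube of $\cQ$. There we use the family of pieces associated with the sequence $(A_{\tau+t})_{t\ge0}$, and so on. By Lemma~\ref{lem:hyp}, each inverse branch contracts by a factor at least $2$, and compositions of inverse branches have distortion at most $2$. So, conditionally on the pieces visited so far, the probability that the next step is undefined is at most $2\eps^{N-2\eta}$. The conditional probability that the next piece is bad is at most $2\eps^{1/5}$.

Let $n\ge\ell^4$. Outside a set of measure $2n\eps^{N-2\eta}$, the first $n$ steps are defined, and they cover the times $t<n$. Let $k=\lceil c'n/\ell^2\rceil$, where $c'>0$ is a small constant. The probability that at least $k$ of these steps use bad pieces is at most
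\[
 \binom nk(2\eps^{1/5})^k\le(C\ell^2\eps^{1/5})^k\le\eps^N .
\]
Along any piece, $|\pot(x(t))|\lesssim\ell$, because $r_i(t)\gtrsim\delta2^{-K_*\ell/10}$. So a bad piece, or the final incomplete step, contributes $O(\ell^2)$ to $S_n\pot-n\bar\pot$. If fewer than $k$ pieces are bad and $c'$ is small, then
\[
 |S_n\pot-n\bar\pot|\le2\xi n+O(k\ell^2)\le3\xi n .
\]
This proves the first statement.

For continuous $\pot$ and $n\le\ell^4$, Lemma~\ref{lem:words} gives directly
\[
 m\{|\sbar_n\pot-\bar\pot|>\xi\}\lesssim\ell^4\eps^{2/5}+e^{-cn}.
\]
Together with the first statement, applied with $\eta/2$, this gives convergence in probability whenever $n(\eps)\to\infty$ and $n(\eps)\le\eps^{-N+\eta}$. As $\pot$ is bounded, convergence in $L^1$ follows.
\end{proof}

\appendix

\section{A volume estimate for sequences of observations}

We use two results on polynomial maps $P\colon[0,1]^N\to\R^d$ of degree at most $\nu$. In both, $C$ depends only on $N$, $d$ and $\nu$. Say that a $C^\nu$ map is \emph{tame} if all its partial derivatives of orders $1,\dots,\nu$ are bounded by $1$.

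\begin{enumerate}[label=(Y\arabic*)]
\item \emph{The Yomdin--Gromov lemma} \cite{Y87,Gr,BN}. The preimage under $P$ of a unit cube is covered, up to a null set, by the images of at most $C$ maps $\psi\colon(0,1)^N\to(0,1)^N$ for which both $\psi$ and $P\circ\psi$ are tame.
\item \emph{Yomdin's quantitative Sard theorem} \cite{Y83}, \cite[Chapter~7]{YC}. Let $\lambda_1\ge\dots\ge\lambda_N\ge1$. Consider the set where, for each $k$, the $k$th singular value of $DP$ is at most $\lambda_k$. Its image under $P$ can be covered by $C\lambda_1\cdots\lambda_N$ unit cubes.
\end{enumerate}

A list of \emph{observations} consists of $g_0(x)=x/\varrho$, where $0<\varrho\le1$, and maps
\[
 g_l=\Phi_l\circ G_{l-1},\qquad G_{l-1}=(g_0,\dots,g_{l-1}),\qquad 1\le l\le L,
\]
where each $\Phi_l$ is a polynomial map into a space of dimension at most $d$. Define Jacobians and their ratios by
\[
 J_l=\sqrt{\det(DG_l^{\top}DG_l)},\qquad R_l=J_l/J_{l-1}.
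\]
Let $H=(DG_{l-1}^\top DG_{l-1})^{1/2}$, and let $s_k$ be the singular values of $Dg_l\,H^{-1}$. Then, with Euclidean norms,
\begin{equation}\label{eq:gain}
 R_l=\prod_k\sqrt{1+s_k^2}\ \ge\ \frac{\|Dg_l\,v\|}{\|DG_{l-1}\,v\|}\qquad\text{for all }v\ne0 .
\end{equation}
We say that $g_l$ is \emph{constrained} on $E\subset X$ if, for $x,x'\in E$,
\[
 |G_{l-1}(x)-G_{l-1}(x')|\le N\quad\Longrightarrow\quad|g_l(x)-g_l(x')|\le1 .
\]

\begin{lem}\label{lem:vol}
For all $N,d,L,B$ and $\eta>0$ there is $\nu$ such that the following holds for small $\eps$. Suppose that the partial derivatives of each $\Phi_l$, of orders $1,\dots,\nu$, are at most $\eps^{-B}$ on $G_{l-1}(X)$. Suppose that the observations $g_l$, $l\in\mathcal C$, are constrained on a Borel set $E$, and that $\prod_{l\in\mathcal C}R_l\ge\Lambda$ on $E$. Then $m(E)\le\eps^{-\eta}/\Lambda$.
\end{lem}

\begin{proof}
By \eqref{eq:gain}, $1\le R_l\lesssim\eps^{-BN}$. At the cost of a factor $O(\ell^L)$, we may therefore assume that $\bar R_l\le R_l\le2\bar R_l$ on $E$, for some constants $\bar R_l\ge1$.

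A \emph{chart of level $l$} is a $C^\nu$ map $\sigma\colon(0,1)^N\to X$ such that $G_l\circ\sigma$ is tame. The cube $X$ is covered, up to a null set, by $O(\varrho^{-N})=O(J_0)$ affine charts of level $0$. We claim that the part of $E$ in the image of a chart $\sigma$ of level $l-1$ is covered, up to a null set, by charts of level $l$ whose number is
\[
 O(\eps^{-BN/\nu})\quad\text{if }l\in\mathcal C,\qquad
 O(\eps^{-BN/\nu}\ell^N\bar R_l)\quad\text{otherwise.}
\]

The derivatives of $h=g_l\circ\sigma$ up to order $\nu$ are $O(\eps^{-B})$. Divide the domain of $\sigma$ into $O(\eps^{-BN/\nu})$ equal cubes, and rescale each to the unit cube. We may then assume that the derivatives of $h$ of order $\nu$ are at most $1$. Let $P$ be the Taylor polynomial of $h$ of degree $\nu-1$ at the centre. Then $h-P$ is $O(1)$ in the $C^\nu$ norm.

Let $\mathcal K$ be a unit cube in the target. The set $h^{-1}(\mathcal K)$ lies in the preimage under $P$ of $O(1)$ unit cubes. By (Y1), it is covered, up to a null set, by $O(1)$ maps $\psi$ for which $G_l\circ\sigma\circ\psi$ has derivatives $O(1)$. A further bounded subdivision gives $O(1)$ charts of level $l$. So we only have to count the unit cubes needed to cover $h(\sigma^{-1}E)$.

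If $l\in\mathcal C$, one cube suffices, because the image of $G_{l-1}\circ\sigma$ has diameter at most $N$. Otherwise, write
\[
 Dh=(Dg_l\,H^{-1})(H\,D\sigma),\qquad \|H\,D\sigma\|=\|D(G_{l-1}\circ\sigma)\|\lesssim1 .
\]
By \eqref{eq:gain}, and since $DP-Dh=O(1)$, the singular values $s_k'$ of $DP$ satisfy $\prod_k\max(1,s_k')\lesssim\bar R_l$ on $\sigma^{-1}E$. Split this set into $O(\ell^N)$ classes according to the dyadic sizes of the numbers $\max(1,s_k')$, and apply (Y2) to each. We find that $O(\ell^N\bar R_l)$ unit cubes suffice. The claim follows.

Thus $E$ is covered, up to a null set, by
\[
 O\Bigl((\eps^{-BN/\nu}\ell^N)^L\,J_0\prod_{l\notin\mathcal C}\bar R_l\Bigr)
\]
charts of level $L$. For each of them, $(J_L\circ\sigma)|\det D\sigma|$ is the Jacobian of $G_L\circ\sigma$, which is $O(1)$. As $J_L\ge J_0\prod_l\bar R_l$ on $E$, each chart covers a part of $E$ of measure $O(1/(J_0\prod_l\bar R_l))$. Summing, and restoring the factor $\ell^L$, we obtain
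\[
 m(E)\lesssim\ell^{(N+1)L}\eps^{-BNL/\nu}/\Lambda .
\]
Choose $\nu>2BNL/\eta$.
\end{proof}

\end{document}
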